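\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\K}{\mathcal{K}}
\newcommand{\can}{\operatorname{can}}

\title{A Short Proof of the Flag Criterion for the Canonical Join Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnard proved that a finite join-semidistributive lattice is semidistributive exactly when its canonical join complex is flag.
We give a short proof from the definitions.
For the harder implication, we turn any failure of meet-semidistributivity into an explicit clique that is not a face: we insert one join-irreducible element into one canonical join representation and delete the joinands below it.
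We also give a short proof of Barnard's companion theorem on crosscut-simplicial lattices.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An element $w$ of a finite lattice $L$ can usually be written as a join in many ways.
When one irredundant expression $w=\bigvee A$ sits below all the others, it is called the \newword{canonical join representation} of $w$, and we write $A=\can(w)$.
Canonical meet representations are the dual notion.
The lattice is \newword{join-semidistributive} when canonical join representations always exist, and \newword{semidistributive} when both kinds always exist.
(Section~\ref{definitions} spells these notions out.)

In a join-semidistributive lattice, the sets $\can(w)$ are the faces of a simplicial complex, the \newword{canonical join complex}.
A \newword{clique} is a set of vertices any two of which form an edge, and a complex is \newword{flag} when all of its cliques are faces.
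Our purpose is to give a new proof of the following theorem of Barnard \cite[Theorem~1.1]{Barnard}.

\begin{theorem}\label{flag}
A finite join-semidistributive lattice is semidistributive if and only if its canonical join complex is flag.
\end{theorem}

The harder half is to produce, in a lattice that is not semidistributive, a clique that is not a face.
The basic example from \cite{Barnard} is drawn in Figure~\ref{fig:key}.
The top element has canonical join representation $1\join 3$.
The atom $2$ lies below this join but below neither term, and inserting it into $\{1,3\}$ gives an empty triangle.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.8]
\node (o) at (0,0) {$\emptyset$};
\node (a) at (-1.4,1) {$1$};
\node (b) at (0,1) {$2$};
\node (c) at (1.4,1) {$3$};
\node (d) at (-.7,2) {$12$};
\node (e) at (.7,2) {$23$};
\node (t) at (0,3) {$123$};
\draw (o)--(a) (o)--(b) (o)--(c) (a)--(d) (b)--(d) (b)--(e) (c)--(e) (d)--(t) (e)--(t);
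\node (p) at (4,.7) {$1$};
\node (q) at (5,2.3) {$2$};
\node (r) at (6,.7) {$3$};
\draw (p)--(q) (q)--(r) (r)--(p);
\end{tikzpicture}
\caption{The intervals of a three-element chain, ordered by containment, and their canonical join complex.}
\label{fig:key}
\end{figure}

With one adjustment, the same construction works in general.
If $L$ is not semidistributive, a standard argument gives a join-irreducible element $j$ and two elements $x$ and $y$ that lie above the lower cover of $j$ but not above $j$, such that $j\le x\join y$.
We show that
\begin{equation}\label{clique}
A=\{j\}\cup\{c\in\can(x\join y): c\not\le j\}
\end{equation}
is a clique and is not a face.

The theorem also has a topological form.
Call $L$ \newword{crosscut-simplicial} if no interval $[u,v]$ has a proper subset of its atoms with join $v$.
McConville proved that finite semidistributive lattices have this property \cite[Theorem~3.1]{McConville}, and Barnard supplied the converse below \cite[Theorem~1.2]{Barnard}.
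We reprove it in Section~\ref{crosscut sec}, which is not needed for Theorem~\ref{flag}.

\begin{theorem}\label{crosscut}
A finite join-semidistributive lattice is semidistributive if and only if it is crosscut-simplicial.
\end{theorem}

Reading defined the canonical join complex and proved the flag property for the weak order on permutations \cite{Reading}.
After \cite{Barnard}, the faces in the semidistributive case were described by pairwise conditions by Reading, Speyer and Thomas \cite[Section~5]{RST} and, for a class that includes infinite lattices, by Barnard and Hanson \cite[Theorems~B and~C]{BH}.
The pairwise conditions of \cite{BH} give the flag property at once, and our proof that semidistributivity implies flagness is essentially that argument.

For the converse, the only earlier proof we know is Barnard's, and the plan of looking for a bad clique through $j$ is hers.
She chooses an antichain of neighbors of $j$ that is minimal in join-refinement subject to a join condition.
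Showing that it exists and gives a clique takes four lemmas \cite[Lemmas~3.10--3.13]{Barnard}, which rest in turn on a bijection between canonical joinands and lower covers.
The new ingredient here is the formula \eqref{clique}.
It removes the need for the minimal antichain, the four lemmas and the bijection, and leaves two inequalities to check.
The preliminary facts that we use are known, and we credit and prove each of them.

\section{Motivation and Examples}

Two examples explain the shape of \eqref{clique}.
The first shows that we cannot restrict attention to triangles.

\begin{example}[The boundary of a simplex]
Fix $n\ge2$, and order by containment all subsets of $\{0,1,\ldots,n\}$ other than $\{1,\ldots,n\}$.
The join is the union, except that $0$ is added when the union is $\{1,\ldots,n\}$.
The canonical join representation of the top element is $\{1\}\join\cdots\join\{n\}$, and every other element is canonically the join of its singletons.
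So the canonical join complex is the boundary of a simplex, and its only non-face is the set of all $n+1$ atoms.
Formula \eqref{clique} finds this set when $j=\{0\}$, $x=\{1\}$ and $y=\{2,\ldots,n\}$.
\end{example}

The second example shows why the joinands below $j$ are deleted.

\begin{example}[A joinand below $j$]
Order the following subsets of $\{1,2,3,4\}$ by containment:
\[\emptyset,\quad 1,\quad 2,\quad 3,\quad 12,\quad 13,\quad 23,\quad 34,\quad 134,\quad 234,\quad 1234.\]
The join is the union, except that $4$ is added when the union is $123$.
Every element has a canonical join representation, and the maximal faces are $\{1,2,3\}$, $\{1,34\}$ and $\{2,34\}$.
Take $j=34$, $x=13$ and $y=23$, so that $\can(x\join y)=\{1,2,3\}$.
Inserting $j$ does not give a clique, because $3<j$.
Deleting $3$ leaves the empty triangle $\{1,2,34\}$.
\end{example}

\section{Finite semidistributive lattices}

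\subsection{Definitions}\label{definitions}

All lattices below are finite.
An element $j$ is \newword{join-irreducible} if it is not the join of the elements strictly below it.
In that case their join is the unique lower cover of $j$, denoted $j_*$.
We set
\[\K(j)=\{x\in L: j_*\le x\text{ and } j\not\le x\}=\{x\in L: j\meet x=j_*\}.\]

A set $A\subseteq L$ is \newword{irredundant} if no proper subset has the same join; such a set is an antichain.
It \newword{join-refines} a set $B$ if each element of $A$ is below some element of $B$.
(``Below'' and ``above'' allow equality.)
The canonical join representation $\can(w)$, if there is one, is the irredundant set with join $w$ that join-refines every set with join $w$.
It is unique, since two antichains that join-refine each other are equal.
It makes no difference to test only against irredundant sets, as in \cite{Barnard}, because every set has an irredundant subset with the same join.
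The elements of $\can(w)$ are the \newword{canonical joinands} of $w$.

Semidistributivity is often defined instead by the laws
\begin{align}
z\join x=z\join y\quad&\Longrightarrow\quad z\join(x\meet y)=z\join x,\tag{$SD_\join$}\label{jsd}\\
z\meet x=z\meet y\quad&\Longrightarrow\quad z\meet(x\join y)=z\meet x.\tag{$SD_\meet$}\label{msd}
\end{align}
The two definitions agree by a textbook result \cite[Theorem~2.24]{FJN}, whose proof we recall for completeness.

\begin{proposition}\label{laws}
In a finite lattice, \eqref{jsd} is equivalent to the existence of all canonical join representations, and \eqref{msd} to the existence of all canonical meet representations.
\end{proposition}

\begin{proof}
By duality we treat only joins.
Assume \eqref{jsd} and fix $w$.
For each lower cover $z$ of $w$, the set $\{x: z\join x=w\}$ is closed under meets, so it has a least element $j_z$.
The join of the $j_z$ is below $w$ and below no lower cover of $w$, so it is $w$.
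If $\bigvee B=w$, then for each $z$ some $b\in B$ has $b\not\le z$, whence $z\join b=w$ and $j_z\le b$.
Thus an irredundant subset of the $j_z$ with join $w$ is canonical.
Conversely, if $w=z\join x=z\join y$ and $\can(w)$ exists, then each canonical joinand is below $z$ or below both $x$ and $y$.
Hence $w=z\join(x\meet y)$.
\end{proof}

From now on, $L$ is a finite join-semidistributive lattice, and faces, edges and cliques are those of its canonical join complex.
By Proposition~\ref{laws}, $L$ is semidistributive exactly when it satisfies \eqref{msd}.

The first lemma says that the canonical joinands of $w$ are join-prime among the elements below $w$.
This is classical, and is associated with J\'onsson and Kiefer \cite{JK}; see also \cite{AMMNZ}.

\begin{lemma}\label{prime}
Suppose that $c\in\can(w)$ and $c\le\bigvee B\le w$.
Then $c\le b$ for some $b\in B$.
In particular, $c$ is join-irreducible.
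\end{lemma}

\begin{proof}
The set $B\cup(\can(w)\setminus\{c\})$ has join $w$, so $c$ is below one of its elements.
Since $\can(w)$ is an antichain, that element is in $B$.
It follows that $c$ is not a join of strictly smaller elements.
\end{proof}

The second lemma recognizes faces. It is a variant of \cite[Lemma~3.6]{Barnard}.

\begin{lemma}\label{faces}
A set $A$ of join-irreducible elements is a face if and only if
\begin{equation}\label{test}
a\not\le a_*\join\bigvee(A\setminus\{a\})\qquad\text{for every }a\in A.
\end{equation}
\end{lemma}

\begin{proof}
If $A$ is a face, then $a$ is below no element of $\{a_*\}\cup(A\setminus\{a\})$, so \eqref{test} follows from Lemma~\ref{prime}.
Conversely, assume \eqref{test}, and let $C=\can(\bigvee A)$, which join-refines $A$.
If some $a\in A$ were not in $C$, then every element of $C$ below $a$ would be below $a_*$.
This would give $a\le\bigvee C\le a_*\join\bigvee(A\setminus\{a\})$, contrary to \eqref{test}.
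So $A\subseteq C$, and $A=C$ because $C$ is irredundant.
\end{proof}

Condition \eqref{test} passes to subsets, so the faces do form a simplicial complex, as observed in \cite[Proposition~2.2]{Reading}.
Its vertices are the join-irreducible elements, and distinct vertices $a$ and $b$ form an edge if and only if
\begin{equation}\label{edge}
a\not\le a_*\join b\qquad\text{and}\qquad b\not\le b_*\join a.
\end{equation}

\subsection{The flag property}

We begin with the easier direction.

\begin{proof}[Proof of Theorem~\ref{flag}: semidistributive implies flag]
Let $A$ be a clique with at least two elements, and let $a\in A$.
By \eqref{edge}, we have $a\meet(a_*\join b)=a_*$ for each $b\in A\setminus\{a\}$.
Repeated use of \eqref{msd} gives
\[a\meet\Bigl(a_*\join\bigvee(A\setminus\{a\})\Bigr)=a_*.\]
Thus \eqref{test} holds, and $A$ is a face.
\end{proof}

For the converse, we first move a failure of \eqref{msd} to a join-irreducible element.
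This standard step is one half of \cite[Theorem~2.56]{FJN}.

\begin{lemma}\label{witness}
If $L$ fails \eqref{msd}, then there are a join-irreducible element $j$ and elements $x,y\in\K(j)$ with $j\le x\join y$.
\end{lemma}

\begin{proof}
Suppose that $m=z\meet x=z\meet y<z\meet(x\join y)$.
Choose $j$ minimal such that $j\le z\meet(x\join y)$ and $j\not\le m$.
Everything strictly below $j$ is below $m$, so $j$ is join-irreducible and $j_*\le m\le x,y$.
Since $j\le z$ and $j\not\le m$, neither $x$ nor $y$ is above $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flag}: flag implies semidistributive]
Suppose that $L$ fails \eqref{msd}.
Take $j$, $x$ and $y$ from Lemma~\ref{witness}, and put
\[w=x\join y,\qquad A=\{j\}\cup\{c\in\can(w): c\not\le j\}.\]

\emph{The set $A$ is not a face.}
Its join is $w$, because $j\le w$ and each canonical joinand of $w$ is in $A$ or below $j$.
But $A$ does not join-refine $\{x,y\}$, because $j$ is below neither $x$ nor $y$.

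\emph{The set $A$ is a clique.}
Any two elements of $A\setminus\{j\}$ form an edge, since they lie in the face $\can(w)$.
It remains to check \eqref{edge} for $j$ and an element $c\in A\setminus\{j\}$.
Since $c$ is below neither $c_*$ nor $j$, Lemma~\ref{prime} gives $c\not\le c_*\join j$.
Since $\can(w)$ join-refines $\{x,y\}$, we may assume that $c\le x$.
Then $j_*\join c\le x$, and so $j\not\le j_*\join c$.

Therefore the canonical join complex is not flag.
\end{proof}

\subsection{Crosscut-simplicial lattices}\label{crosscut sec}

Lemma~\ref{witness} also leads to Theorem~\ref{crosscut}.
The reduction to two covers of a common element adapts an argument of Bj\"orner, Edelman and Ziegler \cite{BEZ}.
Barnard's proof likewise uses such a reduction, in the form of \cite[Lemma~9-2.5]{Regions}, together with a forbidden-sublattice theorem that we do not need.

\begin{proof}[Proof of Theorem~\ref{crosscut}]
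Assume \eqref{msd}, and let $S$ be a set of atoms of $[u,v]$ that omits an atom $s$.
Then $s\meet t=u$ for each $t\in S$.
Taking joins in $[u,v]$, we get $s\meet\bigvee S=u$, and hence $\bigvee S<v$.

Now assume that \eqref{msd} fails, and take $j$ from Lemma~\ref{witness}.
Call $u\in\K(j)$ \newword{bad} if there are $x,y\in\K(j)$, both above $u$, with $x\join y\notin\K(j)$.
The element $j_*$ is bad.
Let $u$ be a maximal bad element, with $x$ and $y$ as in the definition.
Neither $x$ nor $y$ equals $u$, so $u$ has upper covers $p\le x$ and $q\le y$.
These are in $\K(j)$ and are not bad.
If $p\join q$ were in $\K(j)$, then $x\join q=x\join(p\join q)$ would be in $\K(j)$, because $p$ is not bad.
Then $x\join y=(x\join q)\join y$ would be in $\K(j)$, because $q$ is not bad.
This is false, so $j\le p\join q$.

Since $j\not\le u$, there is an upper cover $s$ of $u$ with $s\le u\join j\le p\join q$.
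If $s=p$, then $q\join p=q\join j$, and \eqref{jsd} gives
\[q\join p=q\join(p\meet j)=q\join j_*=q,\]
which is impossible because $j\not\le q$.
By symmetry, $s\ne q$ as well.
So $\{p,q\}$ is a proper subset of the atoms of $[u,p\join q]$, and its join is $p\join q$.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{flag} locates the failure of the flag property.
In \eqref{clique}, the set $A$ is a clique and $A\setminus\{j\}$ is a face.
Every minimal non-face inside $A$ therefore contains $j$ and has at least three vertices.
Thus, whenever $\K(j)$ is not closed under joins, $j$ lies in a minimal non-face of size at least three whose other vertices are canonical joinands of $x\join y$.
Here $x,y\in\K(j)$ may be any pair whose join is above $j$.

Not every vertex of such a non-face plays the role of $j$.
In Figure~\ref{fig:key}, the atom $1$ belongs to the empty triangle, although $\K(1)=\{\emptyset,2,3,23\}$ is closed under joins.

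\end{document}
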